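\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\SG{{\mathfrak S}}
\def\g{{\mathfrak g}}
\def\OO{{\mathcal O}}
\def\NCSF{{\bf Sym}}
\def\ESym{{\bf ESym}}
\def\SGSym{{\SG{\bf Sym}}}
\def\PhiSym{{\bf \Phi Sym}}
\def\QSym{{\it QSym}}
\def\EQSym{{\it EQSym}}
\def\<{\langle}
\def\>{\rangle}
\def\ad{\operatorname{ad}}
\def\Aut{\operatorname{Aut}}
\def\Prim{\operatorname{Prim}}
\def\init{\operatorname{in}}
\def\bD{\overline{\Delta}}
\def\shuffle{\mathbin{\sqcup\!\sqcup}}

\title[Cocommutative Hopf structures on free algebras]%
{Cocommutative Hopf structures on free algebras over an arbitrary ring}
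\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hivert, Novelli and Thibon proved that in characteristic zero, their Hopf
algebras of endofunctions and of permutations are enveloping algebras of free
Lie algebras. We determine what becomes of this theorem over an arbitrary
commutative ring. All the graded cocommutative coproducts on a free algebra are
parametrized by a polynomial ring over $\ZZ$ with explicit generators. This
extends Lazard's theorem on formal group laws to noncommuting variables, and
shows that every such Hopf algebra lifts to characteristic zero. We
characterize those which are freely generated by primitive elements, and find
that the original theorem holds over $\ZZ$. Over a torsion-free ring, the
primitive Lie algebra is in general not free, but we prove that it is always a
complete invariant. Finally, we obtain a mass formula over finite fields.
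\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Combinatorial Hopf algebras are often cocommutative and free as associative
algebras. Such are the algebra $\NCSF$ of noncommutative symmetric functions,
the Grossman-Larson algebra $H_O$ of heap-ordered trees~\cite{GL}, and the
algebras $\ESym$, $\SGSym$ and $\PhiSym$ of endofunctions and permutations
introduced by Hivert, Novelli and Thibon~\cite{HNT}.

The main structural result of~\cite{HNT} (Theorems~2.5 and~3.4) states that
over a field of characteristic zero, the primitive elements of $\ESym$ and
$\SGSym$ form free Lie algebras, with generators indexed by the connected
objects. It yields the isomorphisms $\SGSym\simeq\PhiSym\simeq H_O$; see
also~\cite{AS}. It is now known that over such a field, any graded connected
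cocommutative Hopf algebra which is free as an algebra is determined by its
Hilbert series~\cite{AT,AGGSZ}. A dual statement is found in~\cite{FP}.

These algebras are defined over $\ZZ$, where the general statement is false:
the primitive Lie ring of $\NCSF$ is not free~\cite{Haz2}. Over a perfect field
of characteristic $p$, Kuhn~\cite{Ku}, building on~\cite{GLM} and
extending~\cite{NR}, has classified the \emph{split} Hopf algebras of this
kind, those for which the projection onto the indecomposables has a section
commuting with the Verschiebung. He also showed that non-split ones exist. We
are not aware of any description of the general case.

Here, we make no assumption on the ground ring, and no splitting assumption.
We first show that a cocommutative coproduct on a free algebra is given by one
coefficient for each generator $x$ and each non-Lyndon word of the same degree
as $x$, and that these coefficients satisfy no relation
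(Theorem~\ref{univ}). The result also holds for formal power series, and in one
variable it is then Lazard's theorem on the universal formal group
law~\cite{Laz}. The proof follows Lazard's method, which has been applied to
the extension of truncated coproducts on noncommutative series by
Holtkamp~\cite{Hol}. We deduce a normal form, and the exact range of validity
of the characteristic zero theorem. We also obtain a criterion showing that the
results of~\cite{HNT} quoted above are true over $\ZZ$
(Theorems~\ref{crit} and~\ref{endo}).

Next, we prove a substitute for the Cartier-Milnor-Moore theorem. Over a
torsion-free ring, a Hopf algebra $H$ of our class need not be generated by its
primitive Lie algebra $\g$. Nevertheless, if $H$ has at least two generators,
\begin{equation}
H=\{u\in U(\g\otimes\QQ)\,|\,\ad(u)\,\g\subseteq\g\},
\end{equation}
so that $\g$ is a complete invariant (Theorem~\ref{cmm}). We characterize the
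Lie algebras which occur, and give over $\ZZ$ a sharp bound for their distance
to the free Lie ring (Theorems~\ref{conv} and~\ref{index}).

The last section deals with characteristic $p$. There, all our Hopf algebras,
split or not, come from characteristic zero, and they satisfy an exact mass
formula. We do not give a list of the isomorphism classes without repetitions:
we show that such a list would contain a classification of the two-step
nilpotent Lie algebras.

\medskip
Throughout, $R$ is a nonzero commutative ring. No Koszul signs are used, and
$H^*$ is the graded dual of $H$. Our reference for Lyndon words and free Lie
algebras is~\cite{Reu}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A universal coproduct on words}
\label{sec-univ}

\subsection{Laws and substitutions}

Let $X$ be a totally ordered alphabet. Each letter $x$ has a degree
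$|x|\geq0$, and there are finitely many letters of each degree. A word, or a
tensor product of words, has then both a \emph{degree} and a \emph{length}, and
there are finitely many words of given degree and length.

A \emph{law} over $R$ is a family of formal series
\begin{equation}
\label{law}
\Delta x=x\otimes1+1\otimes x+\sum_{u,v}c^x_{u,v}\,u\otimes v
\qquad(x\in X),
\end{equation}
where $u,v$ run over nonempty words such that $|u|+|v|=|x|$, subject to
\begin{equation}
\label{axioms}
c^x_{u,v}=c^x_{v,u}\in R,\qquad
(\Delta\otimes1)\Delta=(1\otimes\Delta)\Delta.
\end{equation}
Here $\Delta$ is extended multiplicatively to words, and then to series. We
write $\bD h=\Delta h-h\otimes1-1\otimes h$.

When all degrees are positive, the sums are finite, and a law is the same thing
as a graded cocommutative Hopf algebra structure on $R\<X\>$. When $X$ consists
of one letter of degree $0$, it is a commutative formal group law.

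The \emph{standard law} $\Delta_0$ is the one for which all letters are
primitive. On the augmentation ideal $T^+$ of $T=\ZZ\<X\>$, we write $\partial$
for $\bD_0$, and for $c\in T^+\otimes T^+$ we set
$\partial c=(\partial\otimes1-1\otimes\partial)c$.

A \emph{substitution} $\varphi$ sends each letter $x$ to $x+h_x$, where $h_x$
is a series of words of degree $|x|$ and of length at least $2$. Substitutions
form a group, which acts on laws by
$\Delta^\varphi=(\varphi^{-1}\otimes\varphi^{-1})\Delta\varphi$. Two laws in
the same orbit are called \emph{equivalent}. If all the $h_x$ have length $n$,
then
\begin{equation}
\label{subst}
\Delta^\varphi x=\Delta x+\partial h_x+\text{terms of length $>n$}.
\end{equation}

\subsection{Symmetric cocycles}

Every nonempty word has a unique factorization $w=l_1^{m_1}\cdots l_k^{m_k}$
into Lyndon words $l_1>\cdots>l_k$. Let $P_l$ be the standard bracketing of
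$l$, and $P_w=P_{l_1}^{m_1}\cdots P_{l_k}^{m_k}$. Recall
from~\cite[Theorems~5.1 and~6.1]{Reu} that, for the lexicographic order,
\begin{align}
P_w&=w+\text{larger words},\label{triP}\\
Q_w:=\frac{l_1^{\shuffle m_1}\shuffle\cdots\shuffle l_k^{\shuffle m_k}}
{m_1!\cdots m_k!}&=w+\text{smaller words},\label{triQ}
\end{align}
where all the words are rearrangements of $w$, and the coefficients of $Q_w$
are nonnegative. Together with $1$, the $P_w$ form a basis of $T$. Since the
$P_l$ are primitive, the map
\begin{equation}
\label{pbw}
P_w\longmapsto t_{l_1}^{m_1}\cdots t_{l_k}^{m_k}
\end{equation}
is a coalgebra isomorphism from $(T,\Delta_0)$ to the polynomial algebra in
commuting primitive variables $t_l$.

Let $N$ be the set of nonempty words which are not Lyndon words. For $w\in N$,
set $\nu(w)=p$ if $w=l^{p^j}$ for some Lyndon word $l$, prime $p$ and $j\geq1$,
and $\nu(w)=1$ otherwise. As $\nu(l^m)$ is the greatest common divisor of the
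$\binom mi$ for $0<i<m$, the tensors
\begin{equation}
C_w:=\frac1{\nu(w)}\,\partial P_w\qquad(w\in N)
\end{equation}
have integer coefficients. Fix integers $e_{m,i}$ such that
$\sum_{0<i<m}e_{m,i}\binom mi=\nu(l^m)$. For a tensor
$c=\sum c_{u,v}\,u\otimes v$ and $w\in N$, define
\begin{equation}
\label{lambda}
\lambda_w(c):=
\begin{cases}
c_{u,v},\ \text{where } u=l_1^{m_1},\ v=l_2^{m_2}\cdots l_k^{m_k},
   &\text{if } k\geq2,\\[1mm]
\sum_{0<i<m}e_{m,i}\,c_{l^i,\,l^{m-i}} &\text{if } w=l^m.
\end{cases}
\end{equation}

\begin{lemma}
\label{tri}
Let $w,w'\in N$ have the same length. Then $\lambda_w(C_w)=1$, and
$\lambda_w(C_{w'})=0$ if $w'>w$.
\end{lemma}

\begin{proof}
Let $(u,v)$ be one of the pairs occurring in~\eqref{lambda}. Then
$Q_u\shuffle Q_v=bQ_w$, with $b=1$ in the first case and $b=\binom mi$ in the
second one. By positivity, all the words of $u\shuffle v$ are at most $w$.
Replacing $u$ or $v$ by a smaller word of the same length makes each of their
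shuffles strictly smaller, so that $u\shuffle v=bw+\text{smaller words}$.
The coefficient of $u\otimes v$ in $\partial P_{w'}$ is the scalar product of
$P_{w'}$ with $u\shuffle v$. By~\eqref{triP}, it is $b$ if $w'=w$, and $0$ if
$w'>w$.
\end{proof}

A \emph{symmetric cocycle} with coefficients in an abelian group $A$ is a
symmetric tensor $c\in A\otimes T^+\otimes T^+$ such that $\partial c=0$.

\begin{lemma}
\label{cocycle}
Every symmetric cocycle can be written uniquely as $\sum_{w\in N}b_wC_w$, with
$b_w\in A$. In given degree and length, there is exactly one symmetric cocycle
with prescribed values of the $\lambda_w$.
\end{lemma}

\begin{proof}
By Lemma~\ref{tri}, it is enough to prove that the $C_w$ span. We use the
isomorphism~\eqref{pbw}, and may assume that
$c=\sum_{a+b=m}c(a,b)\,t^a\otimes t^b$ for a fixed multi-index $m$,
corresponding to a word $w$. If $m$ involves only one variable, this is
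Lazard's lemma~\cite[Lemme~3]{Laz}: the symmetric cocycles of degree $m\geq2$
in one variable, with coefficients in any abelian group, are the multiples of
the polynomial $(s+t)^m-s^m-t^m$ divided by its content.

Otherwise, split each multi-index as $a=a'+a''$, where $a'$ is supported on the
first variable occurring in $m$, and $a''$ on the others. Subtracting a
multiple of $C_w$, we may assume that $c(m',m'')=0$. Consider the direct sum of
$A$ and of the free abelian group on symbols $\gamma_a$, $a\neq0$, with the
product
\begin{equation}
\gamma_a\gamma_b=\binom{a+b}{a}\gamma_{a+b}+c(a,b),
\end{equation}
all products involving $A$ being zero. Here $c(a,b)=0$ unless $a+b=m$. The
hypotheses on $c$ say that this product is commutative and associative. Adjoin
a unit $\gamma_0$. For $a+b=m$, we find
\begin{equation}
\gamma_a\gamma_b=(\gamma_{a'}\gamma_{b'})(\gamma_{a''}\gamma_{b''})
=\binom ma\gamma_{m'}\gamma_{m''}=\binom ma\gamma_m,
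\end{equation}
so that $c(a,b)=0$.
\end{proof}

\subsection{The universal ring}

The \emph{coordinates} of a law $\Delta$ are the elements
\begin{equation}
a_{x,w}:=\lambda_w(\bD x)\qquad(x\in X,\ w\in N,\ |w|=|x|).
\end{equation}

\begin{theorem}
\label{univ}
For every commutative ring $R$ and every family $(a_{x,w})$ of elements of $R$,
there is exactly one law over $R$ with these coordinates. In other words, the
ring generated by the $c^x_{u,v}$ subject to the relations~\eqref{axioms} is
the polynomial ring $\ZZ[a_{x,w}]$.
\end{theorem}

\begin{proof}
Call \emph{$n$-bud} a symmetric family~\eqref{law} with terms of length at most
$n$, which is coassociative modulo terms of length $>n$. The only $1$-bud is
$\Delta_0$. Let $n\geq2$, let $\Delta$ be an $(n-1)$-bud, and let $\alpha_x$ be
the component of length $n$ of $(\Delta\otimes1-1\otimes\Delta)\Delta x$.
Adding to each $\Delta x$ a symmetric tensor
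$c_x\in R\otimes T^+\otimes T^+$ of degree $|x|$ and length $n$ adds to
$\alpha_x$ the tensor
\begin{equation}
c_x\otimes1+(\Delta_0\otimes1)c_x-1\otimes c_x-(1\otimes\Delta_0)c_x
=\partial c_x.
\end{equation}
So the extensions of $\Delta$ to an $n$-bud are the symmetric solutions of
\begin{equation}
\label{ext}
\partial c_x=-\alpha_x\qquad(x\in X).
\end{equation}
By Lemma~\ref{cocycle}, if there is a solution, there is exactly one with
prescribed values of the $\lambda_w(c_x)$. This proves uniqueness.

Suppose that $R$ is a $\QQ$-algebra. By Lemma~\ref{cocycle}, every symmetric
cocycle is then of the form $\partial h$. If a bud agrees with $\Delta_0$ in
lengths $<j$, its components of length $j$ are symmetric cocycles, and
by~\eqref{subst} a substitution removes them. By induction, every bud is the
truncation of a law equivalent to $\Delta_0$. Hence~\eqref{ext} has a solution.

Suppose now that $R$ has no $\ZZ$-torsion, and let $K=R\otimes\QQ$. Take a
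solution $c_x$ of~\eqref{ext} over $K$. Since $\alpha_x$ has its coefficients
in $R$, the image of $c_x$ modulo $R$ is a symmetric cocycle with coefficients
in the group $K/R$. By Lemma~\ref{cocycle}, there are $b_w\in K$ such that
$c_x-\sum b_wC_w$ has its coefficients in $R$, and this is again a solution.

By induction on $n$, the theorem holds for all torsion-free rings. In
particular, there is a law over the polynomial ring $\ZZ[a_{x,w}]$ whose
coordinates are the indeterminates. The general case follows by
specialization.
\end{proof}

\begin{example}
Let $X=\{x<y<z\}$, with degrees $1,2,4$, and write
$u\circ v=u\otimes v+v\otimes u$. The words of $N$ of degree $4$ are $yy$,
$yxx$, $xyx$ and $xxxx$. With $(e_{4,1},e_{4,2},e_{4,3})=(-1,1,0)$, the
universal law is $\bD x=0$, $\bD y=a\,x\otimes x$, and
\begin{equation}
\begin{split}
\bD z={}&\alpha\,y\otimes y+\beta\,y\circ xx+\gamma\,x\circ xy
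+(a\alpha+2\beta-\gamma)\,x\circ yx\\
&+(2\delta-a\beta-a^2\alpha)\,x\circ xxx
+(3\delta-a\beta-a^2\alpha)\,xx\otimes xx.
\end{split}
\end{equation}
\end{example}

\begin{corollary}
\label{lift}
If $R'\to R$ is a surjective ring morphism, every law over $R$ is the image of
a law over $R'$.
\qed
\end{corollary}

\subsection{Normal forms}

For each prime $p$, choose a system of representatives of $R/pR$ containing
$0$. A law is \emph{reduced} if $a_{x,w}=0$ whenever $\nu(w)=1$, and $a_{x,w}$
is one of the representatives of $R/pR$ whenever $\nu(w)=p$.

\begin{proposition}
\label{normal}
Every law is equivalent to a reduced law.
\end{proposition}

\begin{proof}
Suppose that the condition holds for words of length $<n$. Apply the
substitution with $h_x=\sum b_{x,w}P_w$, where $w$ runs over the words of $N$
of degree $|x|$ and length $n$. By~\eqref{subst} and Lemma~\ref{tri}, the
coordinates of smaller length do not change, and $a_{x,w}$ increases by
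$\nu(w)b_{x,w}$ plus a combination of the $b_{x,w'}$ with $w'<w$. So the
$b_{x,w}$ can be chosen one after the other to meet the condition in length
$n$. The product of these substitutions over all $n$ converges as a formal
series.
\end{proof}

Over a $\QQ$-algebra, the only reduced law is $\Delta_0$, and we recover the
characteristic zero theorem. Over $\ZZ$, a reduced law is given by one digit in
$\{0,\ldots,p-1\}$ for each pair $(x,l^{p^j})$ such that $j\geq1$ and
$|x|=p^j|l|$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Endofunctions and permutations over a ring}

From now on, all letters have positive degree. A \emph{Hopf algebra of type
$X$} is the algebra $R\<X\>$ endowed with a law. We call it \emph{standard} if
it is freely generated by homogeneous primitive elements, that is, if it is the
enveloping algebra of a graded free Lie algebra.

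\subsection{Primitive generators}

By Lemma~\ref{cocycle}, an element $\sum b_wP_w$ without constant term is
primitive for $\Delta_0$ if and only if $\nu(w)b_w=0$ for all $w\in N$. So the
primitive elements of a standard Hopf algebra form a free Lie algebra if $R$ is
torsion-free, and a free restricted Lie algebra if $R$ is a field of
characteristic $p$.

The following criterion is related to the characterization of primitively
generated Hopf algebras in~\cite{MM}, and to that of enveloping algebras by
divided powers in~\cite{Sc}.

\begin{theorem}
\label{crit}
A Hopf algebra $H$ of type $X$ over $R$ is standard if and only if
\begin{equation}
\label{frob}
f^p\in pH^*\quad
\text{for all primes $p$ and all $f\in H^*$ such that $f(1)=0$.}
\end{equation}
More precisely, $\Delta_0$ is the only reduced law satisfying~\eqref{frob}.
\end{theorem}

\begin{proof}
By~\eqref{pbw}, the dual of a standard Hopf algebra is a divided power algebra.
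It satisfies~\eqref{frob}, since $p$ divides $(pm)!/m!^p$ for $m\geq1$, and
since $f\mapsto f^p$ is additive modulo $p$.

By Proposition~\ref{normal}, it remains to show that a reduced law
$\Delta\neq\Delta_0$ violates~\eqref{frob}. Choose a letter $x$ with
$\bD x\neq0$, and let $c$ be the component of smallest length of $\bD x$, say
$n$. It is a symmetric cocycle, so that $c=\sum b_{w'}C_{w'}$. Let $w$ be the
smallest word such that $b_w\neq0$. By Lemma~\ref{tri}, $b_w=a_{x,w}$. As the
law is reduced, $w=l^{pm}$ with $m=p^{j-1}$, and $b_w\notin pR$.

Let $f\in H^*$ take the coefficient of $P_{l^m}$ in the basis $(P_u)$. It
vanishes on all words of length other than $n/p$. Thus, $f^p(x)$ only involves
the terms of length $n$ in the iterated reduced coproduct of $x$, and these are
obtained by applying $\partial$ repeatedly to the first factor of $c$.
By~\eqref{pbw}, only $C_w$ contributes, and
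\begin{equation}
f^p(x)=b_w\,\frac{(pm)!}{p\cdot m!^{\,p}}.
\end{equation}
Since $m$ is a power of $p$, the last factor is an integer prime to $p$. Hence
$f^p(x)\notin pR$.
\end{proof}

\begin{corollary}
\label{range}
The Hopf algebras of type $X$ over $R$ are all standard if and only if the
following holds: whenever $|x|=p^j|l|$ for a letter $x$, a Lyndon word $l$, a
prime $p$ and some $j\geq1$, the prime $p$ is invertible in $R$.
\end{corollary}

\begin{proof}
By Theorem~\ref{univ}, this condition says that $\Delta_0$ is the only reduced
law.
\end{proof}

\begin{example}
\label{primes}
Suppose that $X$ has a letter $x_n$ of each degree $n\geq1$, as is the case for
the generators of $\ESym$ and $\SGSym$. The condition then says that $R$ is a
$\QQ$-algebra. For a set $\Pi$ of primes, define a law over $\ZZ$ by
$\bD x_p=C_{x_1^p}$ for $p\in\Pi$, the other letters being primitive.
Condition~\eqref{frob} fails at each $p\in\Pi$, by the above computation. It
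holds at the other primes, modulo which $x_p-x_1^p/p$ is primitive for all
$p\in\Pi$. So there are uncountably many non-isomorphic Hopf algebras of type
$X$ over $\ZZ$.
\end{example}

\subsection{The algebras $\ESym$, $\SGSym$ and $\PhiSym$}

The Hopf algebras of~\cite{HNT} have integer structure constants in their
natural bases, so that they are defined over any ring. Recall that $\ESym$ is
the dual of the span $\EQSym$ of the series
\begin{equation}
M_f=\sum_{i_1<\cdots<i_n}x_{i_1\,i_{f(1)}}\cdots x_{i_n\,i_{f(n)}}
\qquad(f:[n]\to[n]),
\end{equation}
in commuting variables subject to $x_{ij}x_{ik}=0$. The dual basis multiplies
by shifted concatenation, so that $\ESym$ is free on the connected
endofunctions over any ring. Keeping only bijections, one gets $\SGSym$.

\begin{theorem}
\label{endo}
Over every commutative ring, $\ESym$ is the enveloping algebra of a free Lie
algebra with generators indexed by connected endofunctions. Similarly,
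$\SGSym$, $\PhiSym$ and $H_O$ are all isomorphic to the enveloping algebra of
the free Lie algebra on connected permutations.
\end{theorem}

\begin{proof}
It is enough to work over $\ZZ$. Since $x_{ij}^2=0$, all the coefficients of
$M_f^p$ are divisible by $p$ when $n\geq1$. The $M_f$ are sums of disjoint sets
of monomials, so that $M_f^p\in p\,\EQSym$. Hence Theorem~\ref{crit} applies to
$\ESym$, and in the same way to $\SGSym$.

The coproducts of $\SGSym$ and $\PhiSym$ both distribute the cycles of a
permutation between the two factors and standardize~\cite[Sections~3.1
and~4.1]{HNT}. That of $H_O$ does the same with the subtrees of the
root~\cite{GL}. On $k$ given labels, there are $(k-1)!$ cycles and $(k-1)!$
heap-ordered trees. So the three coalgebras are isomorphic, and
satisfy~\eqref{frob}. In $\PhiSym$ (resp.\ $H_O$), the product of two basis
elements is their shifted concatenation, plus terms with fewer cycles (resp.\
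fewer subtrees of the root). By triangularity, these algebras are free over
$\ZZ$ on the connected basis elements, and Theorem~\ref{crit} applies again.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Structure of the primitive Lie algebra}

In this section, $R$ has no $\ZZ$-torsion, $K=R\otimes\QQ$, and a subscript $K$
denotes extension of scalars.

\subsection{Two-sided multiplications}

Since the letters have positive degrees, a word is never a proper prefix of
another word of the same degree. The lexicographic order on words of a given
degree is therefore preserved by left and right multiplications. For a finite
sum $W=\sum W_{u,v}\,u\otimes v$ and a polynomial $y$, we set
\begin{equation}
W\cdot y:=\sum W_{u,v}\,uyv.
\end{equation}

\begin{lemma}
\label{period}
Let $k$ be a commutative ring, and let $W\neq0$ have its coefficients in a
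$k$-module. There is a finite set $\Sigma$ of nonempty words with the following
property. If $y\in k\<X\>$ is homogeneous, if its largest word $m$ has
coefficient $\pm1$, and if $W\cdot y=0$, then $m$ is a prefix of a power of a
word of $\Sigma$.

In particular, if $k$ is a field, the solutions of $W\cdot y=0$ of any given
degree form a space of dimension at most $|\Sigma|$.
\end{lemma}

\begin{proof}
We may replace $W$ by one of its nonzero homogeneous components. Consider the
largest of the words $umv$ such that $W_{u,v}\neq0$. No word of $y$ other than
$m$ contributes to its coefficient in $W\cdot y$. As this coefficient is zero,
we have $umv=u'mv'$ for two distinct pairs in the support of $W$. Then
$u\neq u'$, say $u'=us$ with $s$ nonempty, and $mv=smv'$. So $m$ is a prefix of
$sm$, hence of $s^jm$ for all $j$, hence of a power of $s$. We can take for
$\Sigma$ the set of nonempty suffixes of the words $u'$.

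Each $s$ gives at most one word $m$ of a given degree. Over a field, the
dimension of a space of homogeneous polynomials is the number of words which
are the largest word of one of its elements, whence the last assertion.
\end{proof}

\subsection{An integral Cartier-Milnor-Moore theorem}

Let $\g$ be a Lie algebra over $R$ without $\ZZ$-torsion. The enveloping
algebra $U(\g_K)$ acts on $\g_K$ by
\begin{equation}
\label{adj}
\ad(u)\,y=W_u\cdot y,\qquad W_u:=(1\otimes S)\Delta u,
\end{equation}
where $S$ is the antipode. We define the \emph{multiplier algebra} of $\g$ as
\begin{equation}
\OO(\g):=\{u\in U(\g_K)\,|\,\ad(u)\,\g\subseteq\g\}.
\end{equation}
It depends only on the Lie algebra $\g$.

If $H$ is of type $X$ and $\g=\Prim H$, then $H_K$ is standard by
Proposition~\ref{normal}, so that $H\subseteq H_K=U(\g_K)$. If $X$ has at most
one letter, $H$ itself is standard.

\begin{theorem}
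\label{cmm}
Let $H$ be a Hopf algebra of type $X$ over a torsion-free ring, where $X$ has
at least two letters, and let $\g=\Prim H$. Then $H=\OO(\g)$.

If $H'$ is a second such Hopf algebra, every surjective Lie morphism
$\Prim H\to\Prim H'$ extends uniquely to a Hopf morphism $H\to H'$. In
particular, $H\simeq H'$ if and only if $\Prim H\simeq\Prim H'$, and
$\Aut H=\Aut\Prim H$. This holds with or without the gradings.
\end{theorem}

\begin{proof}
As $H$ is cocommutative, its adjoint action preserves the primitive elements.
So $H\subseteq\OO(\g)$.

Let $x$ be a letter of minimal degree. It is primitive. Let $y$ be another
letter, and order $X$ so that $x<y$. For $n\geq1$, the element
\begin{equation}
g_n:=(\ad x)^{n-1}\bigl(\ad(y)\,x\bigr)
\end{equation}
belongs to $\g$. Since $\ad(y)\,x=yx-xy+\text{longer words}$, the component of
smallest length of $g_n$ is $-(\ad x)^n y$. Its largest word is $yx^n$, with
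coefficient $\pm1$.

Let now $u\in\OO(\g)$, and let $\overline W$ be the tensor obtained from $W_u$
by taking the coefficients in $K/R$. Since $W_u\cdot g_n\in H$, we have
$\overline W\cdot g_n=0$ for all $n$. Suppose that $\overline W\neq0$, and let
$W$ be its component of smallest length. Then $W\cdot(\ad x)^ny=0$ for all $n$.
By Lemma~\ref{period}, each $yx^n$ is a prefix of a power of a word $s$ taken
in a fixed finite set. This is impossible, because $s$ must then begin with $y$
and have length greater than $n$.

Thus $W_u\in H\otimes H$, and $u=(1\otimes\varepsilon)W_u\in H$, where
$\varepsilon$ is the counit.

Finally, a Lie morphism $\theta:\g\to\g'=\Prim H'$ extends uniquely to a Hopf
morphism $U(\g_K)\to U(\g'_K)$. If $\theta(\g)=\g'$ and $u\in H$, then
$\ad(\theta u)\,\g'=\theta(\ad(u)\,\g)\subseteq\g'$, so that
$\theta u\in\OO(\g')=H'$.
\end{proof}

\begin{example}
Let $H=\ZZ\<x,z\>$, with $|x|=1$, $|z|=2$ and $\bD z=x\otimes x$. The primitive
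elements of degrees $1$ and $2$ are the multiples of $x$ and of $y=2z-x^2$, so
that $\g$ does not generate $H$. But $\ad y$ and $(\ad x)^2$ coincide on
$\g/2\g$, and this gives back the missing generator $z=(y+x^2)/2$.
\end{example}

\begin{corollary}
\label{freeprim}
Over a torsion-free ring, the primitive Lie algebra of a Hopf algebra $H$ of
type $X$ is free on homogeneous generators if and only if $H$
satisfies~\eqref{frob}.
\end{corollary}

\begin{proof}
The condition is sufficient by Theorem~\ref{crit}. Conversely, we may assume
that $X$ has at least two letters. If $\g=\Prim H$ is free, then $U(\g)$ is a
standard Hopf algebra with the same Hilbert series and the same primitive Lie
algebra as $H$. By Theorem~\ref{cmm}, $H=U(\g)$.
\end{proof}

For example, $M_1^2=2M_{11}+M_2$ in $\QSym=\NCSF^*$, so that the primitive Lie
ring of $\NCSF$ is not free, as found in~\cite{Haz2}.

We can also say which Lie algebras occur. Assume that $R$ is a principal ideal
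domain and that $K$ is a field, as is the case for $\ZZ$ and for the Witt
vectors of a perfect field. By a \emph{Lie lattice}, we mean a graded Lie
$R$-subalgebra of a free Lie algebra $L_K(X)$, where $X$ has at least two
letters, which is a lattice in each degree.

\begin{theorem}
\label{conv}
The maps $H\mapsto\Prim H$ and $\g\mapsto\OO(\g)$ are inverse bijections
between the isomorphism classes of
\begin{itemize}
\item Hopf algebras of type $X$ over $R$, and
\item Lie lattices $\g\subseteq L_K(X)$ which are equal to their normalizer,
and for which $\OO(\g)$ is a free graded algebra.
\end{itemize}
\end{theorem}

\begin{proof}
The normalizer of $\g$ in $\g_K$ is $\OO(\g)\cap\g_K$. So, by
Theorem~\ref{cmm}, $\Prim H$ has the stated properties and determines $H$.

Conversely, let $\g$ have these properties, and set $\OO=\OO(\g)$. It contains
$\g$, so that $\OO_K=U(\g_K)$, and its free generators can be indexed by $X$.
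Let $u\in\OO$, and let $r\in R$ be the least common denominator of the
coefficients of $W_u$ on these generators. Suppose that a prime element $\pi$
divides $r$. Then $rW_u$ is nonzero modulo $\pi$, and by~\eqref{adj} it
annihilates the image of $\g$ in the free algebra $\OO/\pi\OO$. Since
$\g=\OO\cap\g_K$, this image has in each degree the same dimension as $L_K(X)$.
These dimensions are unbounded, which contradicts Lemma~\ref{period}.

Hence $W_u\in\OO\otimes\OO$. It follows that
$Su=(\varepsilon\otimes1)W_u\in\OO$ for all $u\in\OO$, and then that
$\Delta u=(1\otimes S)W_u\in\OO\otimes\OO$. So $\OO$ is a Hopf algebra of type
$X$, with primitive elements $\OO\cap\g_K=\g$.
\end{proof}

\subsection{Comparison with the free Lie ring}

Let now $H$ be of type $X$ over $\ZZ$, and $\g=\Prim H$. For a subgroup $G$ of
$H_n$, let $\init(G)$ be the group spanned by the components of smallest length
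of its elements. These components are primitive for $\Delta_0$ when $G=\g_n$.
So $\init(\g_n)$ is contained in the component $L_n$ of the free Lie ring on
$X$. There is equality for all $n$ if and only if $H$ is standard.

Let $\ell_d$ be the number of Lyndon words of degree $d$, and set
\begin{equation}
D_n:=\prod_{w\in N,\ |w|=n}\nu(w)
=\prod_{p}\ \prod_{j\geq1,\ p^j|n}p^{\,\ell_{n/p^j}}.
\end{equation}
Let $Z_n$ be the group of symmetric tensors $c\in H^+\otimes H^+$ of degree $n$
such that $(\bD\otimes1)c=(1\otimes\bD)c$, and let $E_n=Z_n/\bD H_n$. This is
the group of graded commutative ring extensions of $H^*$ by the trivial module
$\ZZ$, placed in degree $n$.

\begin{theorem}
\label{index}
For all $n\geq1$,
\begin{equation}
[L_n:\init(\g_n)]\cdot|E_n|=D_n.
\end{equation}
In particular, the index of $\init(\g_n)$ in $L_n$ divides $D_n$, with equality
whenever $H^*$ is a polynomial ring on homogeneous generators.
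\end{theorem}

\begin{proof}
Let $N_n$ be the set of words of $N$ of degree $n$. Consider the alphabet
formed by the letters of degree $<n$ and by one letter $z$ of degree $n$. The
laws on it which agree with $\Delta$ in degrees $<n$ correspond to the elements
$\bD z$ of $Z_n$. By Theorem~\ref{univ}, the $\lambda_w$ therefore identify
$Z_n$ with $\ZZ^{N_n}$.

Let $G\subseteq H_n$ be the span of the $P_w$ for $w\in N_n$, so that
$H_n=G\oplus L_n$. We have $\bD P_w=\nu(w)C_w+\text{longer terms}$. Order $N_n$
by length, and then lexicographically. By Lemma~\ref{tri}, the matrix of
$\bD:G\to Z_n$ is triangular, with diagonal entries $\nu(w)$. Hence
\begin{equation}
D_n=[Z_n:\bD G]=|E_n|\cdot[\bD H_n:\bD G]=|E_n|\cdot[H_n:G+\g_n].
\end{equation}
Now, $G$ is graded by length and $G\cap L_n=0$, so that
$\init(G+\g_n)=G\oplus\init(\g_n)$. Passing to $\init$ does not change the
index of a subgroup of $H_n$. So the last index is $[L_n:\init(\g_n)]$.

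Finally, if $H^*$ is a polynomial ring, its commutative extensions split, and
$E_n=0$.
\end{proof}

\begin{example}
The ring $\QSym$ is polynomial over $\ZZ$~\cite{Haz1}. The bound is therefore
attained in all degrees by $\NCSF$, whose primitive elements are described
in~\cite{Haz2}. The first indices are
\begin{equation}
1,\ 2,\ 3,\ 4,\ 5,\ 12,\ 7,\ 32,\ \ldots
\end{equation}
At the other extreme, all the indices of $\ESym$ and $\SGSym$ are equal to $1$,
by Theorem~\ref{endo}.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Positive characteristic}

\subsection{Lifting and counting}

Let $k$ be a perfect field of characteristic $p$. The previous results describe
all the Hopf algebras of type $X$ over $k$, whether or not they are split in
the sense of~\cite{Ku}. Indeed, Theorem~\ref{univ}, Corollary~\ref{lift},
Proposition~\ref{normal} and Theorem~\ref{cmm} give

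\begin{corollary}
Up to isomorphism, every Hopf algebra of type $X$ over $k$ is obtained by
choosing the coordinates $a_{x,l^{p^j}}$ freely in $k$, and setting all the
others equal to $0$. It lifts to the Witt vectors $W(k)$, and to $\ZZ$ if
$k=\FF_p$. If $X$ has at least two letters, it is isomorphic to
$\OO(\g)/p\,\OO(\g)$ for a Lie lattice $\g$ over $W(k)$.
\qed
\end{corollary}

In characteristic zero, there is one Hopf algebra of type $X$, and its
automorphisms are those of the free Lie algebra. Over a finite field, this
remains true on average.

\begin{theorem}
\label{mass}
Let $X$ be finite, and let $L$ be the free Lie algebra on $X$ over $\FF_q$.
Then
\begin{equation}
\sum_H\frac1{|\Aut H|}=\frac1{|\Aut L|},
\end{equation}
where $H$ runs over the isomorphism classes of Hopf algebras of type $X$ over
$\FF_q$, and all morphisms preserve the degree.
\end{theorem}

\begin{proof}
Let $r_n$ and $d_n$ be the numbers of letters and of words of degree $n$. A
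graded endomorphism of $\FF_q\<X\>$, or of $L$, is invertible if and only if
its linear part is. So, if $\Gamma$ is the group of graded algebra
automorphisms of $\FF_q\<X\>$,
\begin{equation}
|\Gamma|=\prod_n|GL_{r_n}(\FF_q)|\,q^{r_n(d_n-r_n)},\qquad
|\Aut L|=\prod_n|GL_{r_n}(\FF_q)|\,q^{r_n(\ell_n-r_n)}.
\end{equation}
The orbits of $\Gamma$ on the set of laws are the isomorphism classes, and the
stabilizers are the automorphism groups. The sum is therefore the number of
laws divided by $|\Gamma|$. By Theorem~\ref{univ}, there are
$\prod_nq^{r_n(d_n-\ell_n)}$ laws.
\end{proof}

\begin{example}
For two letters $x,z$ of degrees $1$ and $p$, there are two classes, given by
$\bD z=0$ and $\bD z=C_{x^p}$. The formula reads
\begin{equation}
\frac1{q(q-1)^2}+\frac1{q(q-1)}=\frac1{(q-1)^2}.
\end{equation}
\end{example}

\subsection{Continuous families}

Over $k$, the primitive elements of a Hopf algebra of type $X$ always form a
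free restricted Lie algebra. Indeed, they generate a graded Hopf subalgebra,
which is free as an algebra~\cite[Theorem~A]{YZ}, and its free generators can
be chosen among them. So $\Prim H$ carries no more information than its Hilbert
series. The following family shows how far Theorem~\ref{cmm} is from holding in
this case.

Let $V$ be the span of letters $x_1,\ldots,x_m$ of degree $1$, and let $F$ be a
subspace of $[V,V]\simeq\Lambda^2V$, with basis $f_1,\ldots,f_r$. For a
primitive element $f$, set
\begin{equation}
C(f):=\sum_{0<i<p}\frac1p\binom pi\,f^i\otimes f^{p-i}.
\end{equation}
This is a symmetric cocycle. We define a Hopf algebra $H_F$ by adjoining to
$k\<x_1,\ldots,x_m\>$ letters $z_1,\ldots,z_r$ of degree $2p$, with
$\bD z_i=C(f_i)$.

\begin{proposition}
\label{wild}
For fixed $m$ and $r$, the $H_F$ have isomorphic algebras, isomorphic
coalgebras, and isomorphic restricted Lie algebras of primitive elements. But
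$H_F\simeq H_{F'}$ as graded Hopf algebras if and only if $F$ and $F'$ are in
the same orbit of $GL(V)$.
\end{proposition}

\begin{proof}
By Jacobson's formula, $(f+f')^p-f^p-f'^p$ is, in $\ZZ\<f,f'\>$, the sum of a
Lie polynomial and of an element $ph$. Applying $\partial$ and dividing by $p$,
we get $C(f+f')=C(f)+C(f')+\partial h$. Moreover, $C(af)=a^pC(f)$ for $a\in k$.
So a change of basis of $F$ amounts to a change of the generators $z_i$, and
the class of $H_F$ depends only on the orbit of $F$.

Let $g\in H_F^*$ be of degree $2$. Then $g^p$ vanishes on the words in the
$x_i$, by Theorem~\ref{crit}, and
\begin{equation}
\label{gp}
g^p(z_i)=(p-1)!\,g(f_i)^p=-g(f_i)^p.
\end{equation}
Hence $F$ is the orthogonal in $V\otimes V$ of $\{g\,|\,g^p=0\}$. An
isomorphism $H_F\to H_{F'}$ thus restricts to an element of $GL(V)$ sending $F$
to $F'$.

The Verschiebung $v$, which is the semilinear transpose of $g\mapsto g^p$, is a
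ring endomorphism of $H_F$. We have $v(x_i)=0$, and $v(z_i)=-f_i$
by~\eqref{gp}. So $v^2$ vanishes in positive degrees, and the image of $v$ is
the tensor algebra of $F$, whose Hilbert series is $(1-rt^2)^{-1}$. By Borel's
theorem~\cite[Theorem~7.11]{MM}, $H_F^*$ is then a tensor product of algebras
$k[s]/(s^p)$ and $k[s]/(s^{p^2})$. The degrees of the generators of the second
kind are determined by the Hilbert series of the image of $v$, and those of the
first kind are then determined by the Hilbert series of $H_F$. So the coalgebra
$H_F$ depends only on $m$ and $r$, and the same holds for the free restricted
Lie algebra $\Prim H_F$.
\end{proof}

The orbits of $GL(V)$ on the subspaces $F$ classify the two-step nilpotent Lie
algebras $V\oplus\Lambda^2V/F$. Over an algebraically closed field, they depend
on at least $r\bigl(\binom m2-r\bigr)-m^2$ parameters. By contrast, a split
Hopf algebra of type $X$ is determined by its module of indecomposables with
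the Verschiebung~\cite{Ku}, hence by a family of integers.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
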